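\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Min}{Min}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Corollary}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\newtheorem{remark}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isospectral orbifolds and manifolds]{On the isospectral
orbifold--manifold problem for compact locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

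\begin{abstract}
We study the Laplace spectrum of compact locally symmetric orbifolds of
non-compact type. Our main result is that, for irreducible universal covers,
an orbifold with singular points is never isospectral to a manifold. We also
show that the spectrum of such a manifold determines its universal cover, up
to an ambiguity among complex groups. No transcendence conjecture is used.
\end{abstract}

\maketitle

\section{Introduction}

A basic question on the spectral geometry of orbifolds asks whether a closed
Riemannian orbifold with singular points can have the same Laplace spectrum as
a closed manifold; see \cite{GGK} for an account. This cannot happen if the
orbifold is not locally orientable \cite{DGGW,RS}, if the two spaces have
isospectral finite covers \cite{Su}, or if they have a common homogeneous cover
\cite{GR}. When the local geometries differ, the difficulty is that a singular
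stratum of even codimension can be offset in the heat invariants by a change
of curvature.

For locally symmetric spaces of simple Lie groups the question was taken up by
Linowitz and Meyer \cite{LM}. They ruled out length-commensurable examples
under the assumption of Schanuel's conjecture. The same conjecture enters the
work of Prasad and Rapinchuk \cite{PR} on recovering a higher rank group from
lengths of closed geodesics. Our goal is an unconditional answer.

Throughout, $X$ and $X'$ are symmetric spaces of non-compact type with
arbitrary invariant metrics, and $\Gamma\subset\Isom(X)$,
$\Gamma'\subset\Isom(X')$ are discrete cocompact subgroups. Isospectrality
refers to the Laplacian on functions.

\begin{Th}\label{main}
Let $X$ and $X'$ be irreducible. Suppose that the orbifold $\Ob=\Gamma\bs X$
is isospectral to a manifold $M=\Gamma'\bs X'$. Then
\begin{enumerate}
\item $\Ob$ has no singular points;
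\item $X$ and $X'$ are isometric, unless both are symmetric spaces of complex
simple groups of the same dimension and rank.
\end{enumerate}
\end{Th}

\begin{remark}
Part (1) has no exceptions. The pairs left open in (2) are $B_r,C_r$ for
$r\ge3$, and $E_6$ with $B_6$ or $C_6$. Special cases of (2) were obtained
from heat invariants by Yeung \cite{Ye}, for real groups of types $B$ and $C$,
and by Pujahari and Satpathy \cite{PS}, within a certain class of irreducible
spaces. We do not settle the orbifold--manifold problem for general Riemannian
metrics, and for reducible $X$ or $X'$ we obtain only the two results below.
\end{remark}

Let $r$ be the rank of $X$, let $\rho$ be the half-sum of positive restricted
roots, and let $N(X)$ be the number of indivisible positive roots. Group the
terms of the Selberg trace formula by the length $\ell$ of the conjugacy class:
$$
Z(t):=\operatorname{Tr}e^{-t\Delta}=\sum_{\ell\ge0}H_\ell(t),\qquad
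H_0(t)=I(t)+E(t).
$$
Here $I$ and $E$ come from the identity and from the elliptic elements. The
main step towards Theorem \ref{main} does not need irreducibility.

\begin{Th}\label{general}
\begin{enumerate}
\item The spectrum of $\Ob=\Gamma\bs X$ determines the rank $r$, the number
$|\rho|$, and each of the functions $H_\ell$.
\item Suppose that $\Ob$ is isospectral to a manifold $\Gamma'\bs X'$. If
$\Ob$ is smooth, then $N(X')=N(X)$. If $\Ob$ has a singular point, then
$N(X')<N(X)$.
\end{enumerate}
\end{Th}

\begin{Corollary}\label{products}
Suppose that $X$ is a product of spaces of rank one, or that $X'$ is the
symmetric space of a split semisimple group. If $\Gamma\bs X$ is isospectral
to a manifold $\Gamma'\bs X'$, then it has no singular points.
\end{Corollary}

Let us outline the proof. Its scheme is taken from Fedosova's work \cite{Fe}
on the analytic torsion of hyperbolic orbifolds. There the hyperbolic
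contribution to the trace formula is discarded because it is exponentially
small for short times. The identity and elliptic contributions are then told
apart by their orders of growth along a ray of representations. We have only
the trivial representation at our disposal, so we use the time as the large
parameter.

Isospectral spaces have the same function $H_0$ up to $O(e^{-c/t})$ as
$t\to0$. Bismut's formula for orbital integrals shows that $H_0$ is the
Laplace transform of an analytic function, so the two functions agree for all
$t$. The same argument applies to every $H_\ell$. For hyperbolic surfaces, a
separation of this kind is used in \cite{DS,DR}. Now let $t\to\infty$. We show
that
$$
I(t)\asymp t^{-r/2-N(X)}e^{-|\rho|^2t},\qquad E(t)/I(t)\to\infty
$$
whenever $\Gamma$ has an elliptic element. Thus the elliptic term, which is
negligible for short times, dominates for long times. To exploit this we need
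to know $r$ and $|\rho|$, and we read both from a reweighted sum of the
$H_\ell$. This gives Theorem \ref{general}. The few pairs of irreducible
spaces which it allows are excluded by two heat invariants.

\subsection*{Structure of the article}
Section \ref{prelim} contains the notation and the results that we quote. In
Section \ref{invariants} we prove the first part of Theorem \ref{general}.
Section \ref{elliptic} treats the elliptic contribution and completes the
proofs. Three technical lemmas are deferred to Section \ref{technical}.

\section{Preliminaries}\label{prelim}

In this section we describe the geometric setting and recall the heat kernel
estimates and the trace formula. Constants $c,C>0$ may depend on $X$ and
$\Gamma$.

\subsection{Symmetric spaces}
Let $n=\dim X$, and let $G$ be the identity component of $\Isom(X)$. It is
semisimple with trivial centre and no compact factors. Fix $o\in X$ with
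stabilizer $K\subset G$ and an Iwasawa decomposition $G=UAK$. The Lie algebra
$\af$ of $A$ has dimension $r$ and inherits an inner product from $T_oX$. Let
$\af^+$ be the open positive chamber, $\Sigma^+$ the set of positive roots,
$m_\alpha$ their multiplicities and $\rho=\frac12\sum m_\alpha\alpha$. Let
$\Sigma_0^+$ be the set of indivisible positive roots and
$N=N(X)=|\Sigma_0^+|$. Since $n=r+\sum m_\alpha$, we have
\begin{equation}\label{Nbounds}
r\le N\le n-r .
\end{equation}
Equality holds on the left for products of rank one spaces, and on the right
for split groups.

For $x,y\in X$ there is a unique $\mu(x,y)\in\overline{\af^+}$ such that
$(x,y)$ is a $G$-translate of $(o,e^{\mu(x,y)}o)$. It has norm $d(x,y)$ and is
$1$-Lipschitz in each variable.

\subsection{Isometries}
As $\Gamma$ is cocompact, for each $\gamma\in\Gamma$ the function
$d(x,\gamma x)$ attains its infimum $\ell(\gamma)$, on a set $\Min(\gamma)$.
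The centralizer $\Gamma_\gamma$ acts cocompactly on $\Min(\gamma)$. Only
finitely many conjugacy classes have $\ell(\gamma)$ below a given bound. Put
$\lambda(\gamma)=\mu(x,\gamma x)$ for $x\in\Min(\gamma)$; this does not depend
on $x$.

\begin{definition}
An element $\gamma\ne1$ is elliptic if $\ell(\gamma)=0$. It is regular if
$\lambda(\gamma)\in\af^+$.
\end{definition}

The orbifold $\Ob$ has singular points exactly when $\Gamma$ has elliptic
elements. The group $\Gamma_0=\Gamma\cap G$ is Zariski dense in $G$ by Borel's
theorem. Hence the following result applies.

\begin{Proposition}[\cite{AMS}]\label{ams}
There is a finite set $\Phi\subset\Gamma_0$ such that for every
$\gamma\in\Gamma_0$ at least one of the elements $\gamma\phi$, $\phi\in\Phi$,
is regular.
\end{Proposition}

\subsection{Heat kernel}
Let $p_t(x,y)$ be the heat kernel of $X$. Write $\mu=\mu(x,y)$ and
$\Pi(\mu)=\prod_{\alpha\in\Sigma_0^+}(1+\alpha(\mu))$. By \cite{AO}, uniformly
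in $t>0$ and $x,y\in X$,
$$
p_t(x,y)\asymp t^{-n/2}\,\Pi(\mu)
\prod_{\alpha\in\Sigma_0^+}
\bigl(1+t+\alpha(\mu)\bigr)^{\frac{m_\alpha+m_{2\alpha}}2-1}\,
e^{-|\rho|^2t-\rho(\mu)-|\mu|^2/4t}.
$$
We use two consequences:
\begin{align}
p_t(x,y)&\le C\,t^{-n/2}(1+|\mu|)^{C}e^{-\rho(\mu)-|\mu|^2/4t},
&&t\le1,\label{short}\\
p_t(x,y)&\asymp t^{-r/2-N}e^{-|\rho|^2t}\,\Pi(\mu)e^{-\rho(\mu)},
&&t\ge1,\ |\mu|\le2\sqrt t.\label{long}
\end{align}
Harish-Chandra's spherical function $\Xi$ satisfies \cite{An}
\begin{equation}\label{xi}
\Xi(x,y)\asymp\Pi(\mu)e^{-\rho(\mu)}.
\end{equation}
In the coordinates $x=ue^Ho$, where $u\in U$ and $H\in\af$, the volume element
is $e^{-2\rho(H)}du\,dH$. The Abel transform of the heat kernel is a Gaussian:
\begin{equation}\label{abel}
\int_Up_t(e^Ho,ue^{H'}o)\,du
=(4\pi t)^{-r/2}e^{\rho(H+H')-|\rho|^2t-|H-H'|^2/4t}.
\end{equation}
Finally, let $S$ be the scalar curvature and $R$ the curvature tensor of $X$.
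As $t\to0$,
\begin{equation}\label{minak}
(4\pi t)^{n/2}p_t(x,x)=1+\frac S6\,t
+\frac{5S^2-2|\Ric|^2+2|R|^2}{360}\,t^2+O(t^3).
\end{equation}

\subsection{Selberg trace formula}
Let $F$ be a relatively compact fundamental domain for $\Gamma$. Then
$$
Z(t)=\int_F\sum_{\gamma\in\Gamma}p_t(x,\gamma x)\,dx
=\sum_{\{\gamma\}}J_\gamma(t),\qquad
J_\gamma(t):=\int_{\Gamma_\gamma\bs X}p_t(x,\gamma x)\,dx>0,
$$
where $\{\gamma\}$ runs over the conjugacy classes of $\Gamma$. We set
$$
H_\ell=\sum_{\{\gamma\}:\,\ell(\gamma)=\ell}J_\gamma,\qquad
I(t)=\vol(\Ob)\,p_t(o,o),\qquad E=H_0-I .
$$
The next statement is the qualitative content of Bismut's formula
\cite[Theorem 6.1.1]{Bi}. For isometries outside $G$ it is due to Liu
\cite{Liu}.

\begin{Proposition}\label{bismut}
Let $\gamma\in\Gamma$ and $p=\dim\Min(\gamma)$. There are $\kappa\in\R$, an
integer $q\ge0$ and a real analytic function $f:\R^q\to\C$, with $f(0)>0$ and
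$|f(Y)|\le Ce^{C|Y|}$, such that for all $t>0$
$$
J_\gamma(t)=e^{\kappa t-\ell(\gamma)^2/4t}\,t^{-(p+q)/2}
\int_{\R^q}f(Y)e^{-|Y|^2/4t}\,dY .
$$
In particular, $J_\gamma(t)\asymp t^{-p/2}$ as $t\to0$ if $\gamma$ is elliptic.
\end{Proposition}

\section{Spectral invariants}\label{invariants}

The aim of this section is Theorem \ref{general}(1). Objects attached to
$\Gamma'\bs X'$ carry a prime.

\subsection{Separation of lengths}

\begin{Proposition}\label{separation}
If $Z=Z'$, then $H_\ell=H'_\ell$ for every $\ell\ge0$.
\end{Proposition}

\begin{proof}
Assume the contrary. The lengths of $\Gamma$ and $\Gamma'$ form a discrete set,
so there is a least $\ell$ with $H_\ell\ne H'_\ell$. Let $L$ be the next length
in this set. If $\ell(\gamma)\ge L$, then $d=d(x,\gamma x)\ge L$ for all $x$,
and for $t\le1$
$$
e^{-d^2/4t}\le e^{-L^2/4t}e^{-(d^2-L^2)/4}.
$$
The orbits of $\Gamma$ grow at most exponentially. Hence \eqref{short} gives
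$$
\sum_{l\ge L}H_l(t)=O(t^{-n/2}e^{-L^2/4t}),
$$
and likewise for $\Gamma'$. It follows that
$$
e^{\ell^2/4t}\bigl(H_\ell(t)-H'_\ell(t)\bigr)=O(e^{-c/t}),\qquad t\to0 .
$$
By Proposition \ref{bismut}, the left hand side has the form required in Lemma
\ref{laplace}. So it vanishes identically, which is a contradiction.
\end{proof}

\subsection{Regular elements}
For $\gamma\in G$ the following computation is classical; see \cite{DKV}.

\begin{Lemma}\label{regular}
Let $\gamma$ be regular. There are $w_\gamma>0$ and an integer
$r_\gamma\le r$ such that
$$
J_\gamma(t)=w_\gamma\,t^{-r_\gamma/2}e^{-|\rho|^2t-\ell(\gamma)^2/4t}.
$$
If $\gamma\in G$, then $r_\gamma=r$.
\end{Lemma}

\begin{proof}
The axes of $\gamma$ are parallel regular geodesics. They lie in a unique
maximal flat and point into a unique chamber at infinity, and both are
preserved by $\Gamma_\gamma$. Choose $o$ on an axis, and choose the Iwasawa
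decomposition adapted to this flat and chamber. Then $\gamma$ normalizes $U$,
and
$$
\gamma e^Ho=e^{\sigma H+\lambda}o,\qquad\lambda=\lambda(\gamma).
$$
Here $\sigma$ is an isometry of $\af$ which fixes $\lambda$ and $\rho$, and
$\sigma=1$ if $\gamma\in G$.

All eigenvalues of $\Ad\gamma$ on the Lie algebra of $U$ have modulus greater
than $1$. Therefore $u\mapsto u^{-1}\gamma u\gamma^{-1}$ is a diffeomorphism of
$U$ with constant Jacobian $D>0$. By \eqref{abel},
$$
e^{-2\rho(H)}\int_Up_t(ue^Ho,\gamma ue^Ho)\,du
=\frac{e^{\rho(\lambda)}}{D\,(4\pi t)^{r/2}}\,
e^{-|\rho|^2t-\ell(\gamma)^2/4t}\,e^{-|(\sigma-1)H|^2/4t}.
$$
Up to a constant factor, $J_\gamma(t)$ is the integral of this function over
$\Gamma_\gamma\bs\af$. Put $\af_1=\ker(\sigma-1)$ and $r_\gamma=\dim\af_1$. The
group $\Gamma_\gamma$ acts cocompactly on $\af_1=\Min(\gamma)$ and linearly on
$\af_1^\perp$. The Gaussian integral over $\af_1^\perp$ is a constant times
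$t^{(r-r_\gamma)/2}$, which proves the lemma.
\end{proof}

\begin{Lemma}\label{convex}
Let $\gamma\in\Gamma$, $x\in X$, $\mu=\mu(x,\gamma x)$ and
$\lambda=\lambda(\gamma)$. Then $|\mu-\lambda|^2\le|\mu|^2-|\lambda|^2$.
\end{Lemma}

\begin{proof}
We must show that $\langle\mu,\lambda\rangle\ge|\lambda|^2$, and we may assume
that $\lambda\ne0$. Let $b$ be a Busemann function centred at the forward
endpoint of an axis, so that $b(x)-b(\gamma x)=|\lambda|$. Put
$v=\exp_x^{-1}(\gamma x)$. Since $b$ is convex,
$|\lambda|\le\langle-\nabla b(x),v\rangle$.

Move $x$ to $o$ by an element of $G$. Then $-\nabla b(x)$ and $v$ lie in the
$K$-orbits of $\lambda/|\lambda|$ and $\mu$. The inner product of vectors in
two $K$-orbits is largest when both lie in $\overline{\af^+}$. Hence
$|\lambda|\le\langle\lambda,\mu\rangle/|\lambda|$.
\end{proof}

\subsection{The rank}
By Proposition \ref{separation}, the function
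$$
W(s):=\sum_{\ell\ge0}e^{\ell^2/4-\ell^2/4s}\,H_\ell(1),\qquad s\ge2,
$$
is a spectral invariant. The next proposition therefore completes the proof of
Theorem \ref{general}(1).

\begin{Proposition}\label{rank}
We have $W(s)\asymp s^{r/2}e^{|\rho|^2s}$ as $s\to\infty$.
\end{Proposition}

\begin{proof}
Write $W=W_1+W_2$, where $W_1$ is the sum over the regular classes. By Lemma
\ref{regular},
$$
W_1(s)=e^{|\rho|^2(s-1)}\sum_{\{\gamma\}\text{ regular}}
s^{r_\gamma/2}J_\gamma(s).
$$
Since $\sum J_\gamma(s)=Z(s)\le Z(1)$, we get
$W_1(s)\le Cs^{r/2}e^{|\rho|^2s}$.

For the lower bound we use Proposition \ref{ams}. The distance
$d(\gamma x,\gamma\phi x)$ is bounded for $x\in F$ and $\phi\in\Phi$. The
parabolic Harnack inequality \cite{LY} thus gives
$p_{s-1}(x,\gamma x)\le C\,p_s(x,\gamma\phi x)$ for all $s\ge2$ and
$\gamma\in\Gamma_0$. Consequently
$$
\sum_{\gamma\in\Gamma_0\text{ regular}}p_s(x,\gamma x)
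\ge\frac1{C|\Phi|}\sum_{\gamma\in\Gamma_0}p_{s-1}(x,\gamma x)
\ge\frac1{C|\Phi|\vol(\Gamma_0\bs X)} .
$$
The last step keeps only the constant eigenfunction on $\Gamma_0\bs X$.
Integrate over $F$, and recall that $r_\gamma=r$ for regular
$\gamma\in\Gamma_0$. This yields $W_1(s)\ge c\,s^{r/2}e^{|\rho|^2s}$.

It remains to bound
$$
W_2(s)=\int_F\sum_{\gamma\text{ not regular}}
e^{\ell(\gamma)^2(1/4-1/4s)}\,p_1(x,\gamma x)\,dx .
$$
Let $\rho_*$ be the maximum of $\rho$ on the vectors of norm at most $1$ in the
boundary of $\af^+$. As $\rho$ is regular, $\rho_*<|\rho|$. Fix $\eta>0$ with
$\rho_*+\eta<|\rho|$.

Let $\gamma$ be non-regular and $x\in F$. Put $\mu=\mu(x,\gamma x)$,
$\lambda=\lambda(\gamma)$ and $\delta=|\mu-\lambda|$. Lemma \ref{convex} gives,
for $s\ge2$,
$$
|\lambda|^2\Bigl(\frac14-\frac1{4s}\Bigr)-\frac{|\mu|^2}4
\le-\frac{|\mu|^2}{4s}-\frac{\delta^2}8,\qquad
\rho(\mu)\le\rho_*|\mu|+|\rho|\delta .
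$$
By \eqref{short}, the term of $\gamma$ is at most
$$
C(1+|\mu|)^Ce^{-2\rho(\mu)}\,
e^{\rho_*|\mu|-|\mu|^2/4s}\,e^{|\rho|\delta-\delta^2/8}
\le C\,e^{(\rho_*+\eta)^2s}\,e^{-2\rho(\mu)-\eta|\mu|/2}.
$$
The function $y\mapsto e^{-2\rho(\mu(x,y))-\eta|\mu(x,y)|/2}$ is integrable on
$X$, and its logarithm is Lipschitz. Hence its sum over the points $\gamma x$
is bounded uniformly in $x\in F$. We conclude that
$W_2(s)=O(e^{(\rho_*+\eta)^2s})$, which is $o(W_1(s))$.
\end{proof}

\section{The elliptic contribution for large time}\label{elliptic}

In this section we compare $E(t)$ with $I(t)$ as $t\to\infty$ and prove the
main results. By \eqref{long},
\begin{equation}\label{identity}
I(t)\asymp t^{-r/2-N}e^{-|\rho|^2t},\qquad t\ge1 .
\end{equation}

\subsection{Arbitrary elliptic elements}

\begin{Proposition}\label{dominates}
If $\gamma$ is elliptic, then $J_\gamma(t)/I(t)\to\infty$ as $t\to\infty$.
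\end{Proposition}

\begin{proof}
By \eqref{long}, \eqref{xi}, \eqref{identity} and Fatou's lemma, it is enough
to show that
\begin{equation}\label{diverges}
\int_{\Gamma_\gamma\bs X}\Xi(x,\gamma x)\,dx=\infty .
\end{equation}
Put $\widetilde G=\Isom(X)$. This group acts on the space $B$ of Weyl chambers
at infinity, and the action is faithful. Indeed, its kernel is a normal
subgroup which meets $G$ trivially. So the kernel centralizes $G$, and hence
fixes every point of $X$.

Let $\pi$ be the quasi-regular unitary representation of $\widetilde G$ on
$L^2(B)$, for the $K$-invariant probability measure. It preserves $C(B)$ and
the cone of non-negative functions, and
$\langle\pi(g)1,1\rangle=\Xi(o,go)$. Its restriction to $G$ is the spherical
principal series with parameter $0$, which is irreducible \cite{Ko}.

Suppose that the integral in \eqref{diverges} is finite. Since
$|\langle\pi(g)u,v\rangle|\le\|u\|_\infty\|v\|_\infty\,\Xi(o,go)$, the formula
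$$
Q(u,v)=\int_{\Gamma_\gamma\bs\widetilde G}
\langle\pi(g^{-1}\gamma g)u,v\rangle\,dg
$$
defines a continuous sesquilinear form on $C(B)$. It is $G$-invariant, because
$dg$ is right invariant. By Schur's lemma, $Q$ is a multiple of
$\langle\cdot,\cdot\rangle$ on the $K$-finite vectors, and by density on all
of $C(B)$.

Now choose $b\in B$ with $\gamma b\ne b$. Choose continuous $u,v\ge0$ with
disjoint supports such that $u(b)>0$ and $v(\gamma b)>0$. The integrand of
$Q(u,v)$ is continuous, non-negative, and positive at $g=1$. Hence $Q(u,v)>0$,
whereas $\langle u,v\rangle=0$. This contradiction proves \eqref{diverges}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(2) and Corollary \ref{products}]
Since $\Gamma'$ has no elliptic elements, $H_0'=I'$. The first part of the
theorem gives $r=r'$, $|\rho|=|\rho'|$ and
\begin{equation}\label{exact}
I(t)+E(t)=I'(t)\qquad\text{for all }t>0 .
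\end{equation}
By \eqref{identity}, $I'(t)/I(t)\asymp t^{N(X)-N(X')}$. If $E=0$, this ratio
equals $1$. Otherwise it tends to infinity by Proposition \ref{dominates}.
This proves the theorem.

Weyl's law gives $n=n'$. In the two cases of the corollary, \eqref{Nbounds}
gives $N(X)=r\le N(X')$ and $N(X)\le n-r=N(X')$, respectively. So $\Ob$ is
smooth.
\end{proof}

\subsection{Strata of codimension two}
For one family of spaces we need a sharper estimate.

\begin{Lemma}\label{codimtwo}
Let $X$ be the symmetric space of $SO(2,q)$, $q\ge3$, and let $\gamma$ be an
elliptic element whose fixed set has codimension $2$. Then
$J_\gamma(t)\ge c\,t^{-3}e^{-|\rho|^2t}$ for $t\ge4$.
\end{Lemma}

\begin{proof}
At a fixed point, $\gamma$ acts on the tangent space $\R^2\otimes\R^q$ by
$g_1\otimes g_2$ with $g_1\in O(2)$ and $g_2\in O(q)$. If $\det g_1=-1$, this
map is conjugate to $g_2\oplus(-g_2)$, whose fixed space has codimension at
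least $q$. So $g_1$ is a rotation through some angle $\varphi$, and $g_2$ has
the eigenvalue $e^{-i\varphi}$ with multiplicity $q-1>q/2$. This eigenvalue
must be real. After changing both signs if necessary, $g_1=1$ and $g_2$ is the
reflection in the hyperplane orthogonal to a unit vector $f$.

The positive roots are $e_1\pm e_2$, with multiplicity $1$, and $e_1,e_2$,
with multiplicity $q-2$. Thus $r=2$, $N=4$ and $2\rho=qe_1+(q-2)e_2$. Scale the
metric so that $|e_i|=1$.

A unit normal vector to the fixed set has the form $v=u\otimes f$. It is
conjugate to the vector $H\in\af$ with $e_1(H)=1$ and $e_2(H)=0$. The Jacobi
operator of $v$ equals $-1$ on the tangential space $u\otimes f^\perp$ and on
the normal line $u^\perp\otimes f$, and it vanishes on their orthogonal
complement. Hence the volume density at distance $s$ from the fixed set is
$\sinh s\,\cosh^{q-1}s$. Since $\gamma\exp(sv)=\exp(-sv)$, we obtain
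$$
J_\gamma(t)=c\int_0^\infty p_t(o,e^{2sH}o)\,\sinh s\,\cosh^{q-1}s\,ds .
$$
Now $\rho(2sH)=qs$ and $\Pi(2sH)=(1+2s)^3$. By \eqref{long},
$$
J_\gamma(t)\ge c\,t^{-5}e^{-|\rho|^2t}\int_1^{\sqrt t}s^3\,ds
\ge c\,t^{-3}e^{-|\rho|^2t}.\qedhere
$$
\end{proof}

\subsection{Irreducible spaces}
An irreducible symmetric space is Einstein.

\begin{definition}\label{numbers}
For irreducible $X$ put
$$
d=\frac nr,\qquad\beta=\frac{4d\,|\rho|^2}{|S|},\qquad
\nu=\frac{n^2|R|^2}{4S^2}.
$$
These numbers do not change when the metric is rescaled.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}]
We know that $n=n'$, $\vol(\Ob)=\vol(M)$, $r=r'$ and $|\rho|=|\rho'|$, and that
\eqref{exact} holds.

(1) Suppose that $\Ob$ has a singular point. Then $N'<N$, so $r\ge2$. We claim
that the fixed set of every elliptic element has codimension at least $3$. By
the classification of Iwahori and Onishchik (see \cite{BO}), an irreducible
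space of rank at least $2$ has no totally geodesic hypersurface. It has a
totally geodesic submanifold of codimension $2$ only if it belongs to
$SL_3(\R)$ or to $SO(2,q)$ with $q\ge3$. In the first case $N=3$, so $N'\le2$.
In the second case, a fixed set of codimension $2$ would give $1+N'\le3$ by
Lemma \ref{codimtwo}, \eqref{identity} and \eqref{exact}. But an irreducible
root system of rank $2$ has $N'\ge3$. This proves the claim.

By Proposition \ref{bismut} it follows that $E(t)=O(t^{(3-n)/2})$ as $t\to0$.
Insert \eqref{minak} into \eqref{exact}. The coefficients of $t^{1-n/2}$ give
$S=S'$, and hence $\beta=\beta'$ and $|\Ric|=|\Ric'|$. What remains is
$$
E(t)=\frac{\vol(M)}{(4\pi t)^{n/2}}
\Bigl(\frac{|R'|^2-|R|^2}{180}\,t^2+O(t^3)\Bigr).
$$
As $E>0$, we get $\nu'\ge\nu$. This contradicts Lemma \ref{fewer}.

(2) Now $E=0$ and $N=N'$. The expansion \eqref{minak} gives $\beta=\beta'$ and
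$\nu=\nu'$. By Lemma \ref{equal}, either both groups are complex, or $X$ and
$X'$ are homothetic. In the latter case they are isometric, since
$|\rho|=|\rho'|$.
\end{proof}

\begin{remark}
For a complex group, $p_t(o,o)=(4\pi t)^{-n/2}e^{-|\rho|^2t}$. The exception in
Theorem \ref{main}(2) therefore cannot be removed by means of $H_0$.
\end{remark}

\section{Some technical lemmas}\label{technical}

Here we prove Lemmas \ref{laplace}, \ref{fewer} and \ref{equal}, which were
used above.

\subsection{A uniqueness lemma}

\begin{Lemma}\label{laplace}
Let $h(t)$ be a finite sum of functions
$$
e^{\kappa t}\,t^{-k/2}\int_{\R^q}f(Y)e^{-|Y|^2/4t}\,dY,
$$
where $\kappa\in\R$, $k$ and $q\ge0$ are integers, and $f$ is real analytic
with $|f(Y)|\le Ce^{C|Y|}$. If $h(t)=O(e^{-c/t})$ as $t\to0$, then $h=0$.
\end{Lemma}

\begin{proof}
For every real $\kappa$, including $\kappa=0$,
$$
e^{\kappa t}=(4\pi t)^{-1/2}\int_\R\cosh(\sqrt\kappa\,y)\,e^{-y^2/4t}\,dy .
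$$
By adding variables we may therefore assume that all summands have $\kappa=0$,
$q\ge1$ and the same $k$. In polar coordinates,
$$
t^{k/2}h(t)=\int_0^\infty b(s)e^{-s^2/4t}\,ds
=\int_0^\infty\psi(u)e^{-u\tau}\,du,\qquad\tau=\frac1{4t}.
$$
Here $b$ is real analytic on $\R$ of at most exponential growth, and
$\psi(u)=b(\sqrt u)/(2\sqrt u)$.

Choose $0<a<4c$ and put $\Psi(\tau)=\int_0^a\psi(u)e^{(a-u)\tau}du$. This is an
entire function of exponential type, and it is bounded on the closed left
half-plane. The hypothesis shows that it is also bounded on the positive real
axis. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants,
$\Psi$ is bounded, hence constant. It tends to $0$ as $\tau\to-\infty$, so
$\psi=0$ on $(0,a)$. By analyticity $b=0$.
\end{proof}

\subsection{The invariants of irreducible spaces}
We take the restricted root systems and their multiplicities from
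\cite[Chapter X]{He}, and we name a symmetric space by its group. For
$H\in\af$ we have $\Ric(H,H)=-\sum m_\alpha\alpha(H)^2$. Taking the trace over
$\af$ gives
$$
\beta=\frac{|2\rho|^2}{\sum_{\alpha\in\Sigma^+}m_\alpha|\alpha|^2}.
$$
Every irreducible space belongs to at least one of the following three classes.

(a) The root system is reduced, with Coxeter number $h$, and all
multiplicities equal $m$. These are the split groups ($m=1$), the complex
groups ($m=2$), $SU^*(2r+2)$ (type $A_r$, $m=4$) and $E_{6(-26)}$ (type $A_2$,
$m=8$). By the Freudenthal--de Vries formula,
$$
N=\frac{rh}2,\qquad d=1+\frac{mh}2,\qquad\beta=\frac{m(h+1)}3 .
$$

(b) The positive roots $e_i\pm e_j$, $e_i$, $2e_i$ have multiplicities $a$,
$b$, $c$. Then $N=r^2$ and $d=1+a(r-1)+b+c$. The coordinates of $2\rho$ are
$d-1+c+a(r+1-2i)$. With $s=(r^2-1)/3$ we get
\begin{equation}\label{betaBC}
\beta=\frac{(d-1+c)^2+a^2s}{d-1+3c+a(r-1)} .
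\end{equation}
Apart from spaces listed in (a), the possibilities are:
$$
\begin{array}{c|l|c|l}
\text{label}&\text{group}&(a,c)&\text{range}\\ \hline
\mathrm R&SO(r,d)&(1,0)&d>r\\
\mathrm C&SU(r,d/2)&(2,1)&d\ge2r,\ d\text{ even}\\
\mathrm H&Sp(r,d/4)&(4,3)&d\ge4r,\ 4\mid d\\
\mathrm O&SO^*(4r),\ SO^*(4r+2)&(4,1)&r\ge2,\ d=4r-2,\ 4r+2\\
&E_{6(-14)}&(6,1)&r=2,\ d=16\\
&E_{7(-25)}&(8,1)&r=3,\ d=18\\
&F_{4(-20)}&c=7&r=1,\ d=16
\end{array}
$$

(c) The root system is $F_4$, and the long and short roots have multiplicities
$1$ and $m$. These are $E_{6(2)}$, $E_{7(-5)}$, $E_{8(-24)}$, with $m=2,4,8$.
In standard coordinates $2\rho=(6,4,2,0)+m(5,1,1,1)$, so
$$
N=24,\qquad d=4+3m,\qquad\beta=\frac{14+18m+7m^2}{6+3m}.
$$

To compute $\nu$, use the Killing metric, for which $S=-n/2$ and $\nu=|R|^2$.
Let $\kf_i$ be the centre and the simple ideals of the Lie algebra $\kf$ of
$K$. Let the Killing form of $\kf_i$ be $c_i$ times the restriction of that of
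$G$. The non-zero eigenvalues of the curvature operator are $-(1-c_i)/2$, with
multiplicities $\dim\kf_i$. Hence
$$
\sum_i(1-c_i)\dim\kf_i=\frac n2,\qquad\nu=\sum_i(1-c_i)^2\dim\kf_i .
$$
If $\kf$ is simple, then $\nu=n^2/(4\dim\kf)$. We also obtain
\begin{equation}\label{nu}
\nu\bigl(SO(r,d)\bigr)=\frac{rd(2rd-r-d)}{2(r+d-2)^2},\qquad
\nu\bigl(Sp(2r,\R)\bigr)=\frac{r(r^2+3r+4)}{4(r+1)} .
\end{equation}

\begin{Lemma}\label{fewer}
Let $X$ and $X'$ be irreducible, with the same $r$, $d$ and $\beta$. If $N'<N$,
then $\nu'<\nu$.
\end{Lemma}

\begin{proof}
We have $r\ge2$, and $X'$ is not split by \eqref{Nbounds}.

First let the root system of $X$ be classical. Then $X'$ is of type $A_r$, or
of type $D_r$ with $r\ge4$. So $X'$ is one of the four spaces in the table
below. Comparing the values of $d$ in (a) and (b), we find in each case that
$X$ belongs to $SO(r,d)$; note that $SU(2,2)$ and $SO(2,4)$ give the same
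space.
$$
\begin{array}{l|c|c}
X'&d&\beta-\beta'\\ \hline
SL_{r+1}(\C)&r+2&(1-r)/(3r)\\
SU^*(2r+2)&2r+3&(r-1)(r-3)/(9r+3)\\
E_{6(-26)}&13&19/39\\
SO_{2r}(\C)&2r-1&(r-5)/9
\end{array}
$$
Thus $\beta=\beta'$ for exactly two pairs. For $SO(3,9)$ and $SU^*(8)$ we have
$\nu=567/100$ and $\nu'=81/16$. For $SO(5,9)$ and $SO_{10}(\C)$ we have
$\nu=95/8$ and $\nu'=45/4$. In both cases $\nu'<\nu$.

Now let the root system of $X$ be exceptional. For type $E_6$ we have $d=7$ or
$13$. The non-split spaces of rank $6$ with $N'<36$ have $d'=8,11,15$, so there
is no $X'$. For the other types, the last column of the next table lists every
$X'$ with the same $r$ and $d$ and with $N'<N$, followed by $\beta'$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|l}
X&r&d&\beta&X'\text{ and }\beta'\\ \hline
G_{2(2)}&2&4&\frac73&SL_3(\C)\ \frac83;\quad SO(2,4)\ \frac52\\
G_2(\C)&2&7&\frac{14}3&SU^*(6)\ \frac{16}3;\quad SO(2,7)\ \frac{37}7\\
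F_{4(4)}&4&7&\frac{13}3&SO_8(\C)\ \frac{14}3;\quad SO(4,7)\ \frac{41}9\\
E_{6(2)}&4&10&\frac{13}2&SO(4,10)\ \frac{43}6;\quad SU(4,5)\ \frac{20}3\\
F_4(\C)&4&13&\frac{26}3&SO(4,13)\ \frac{149}{15}\\
E_{7(-5)}&4&16&11&SO(4,16)\ \frac{115}9;\quad SU(4,8)\ \frac{23}2;\quad
Sp(4,4)\ \frac{101}9\\
E_{8(-24)}&4&28&\frac{101}5&SO(4,28)\ \frac{367}{15};\quad
SU(4,14)\ \frac{67}3;\quad Sp(4,7)\ \frac{245}{12}\\
E_{7(7)}&7&10&\frac{19}3&SO(7,10)\ \frac{97}{15}\\
E_7(\C)&7&19&\frac{38}3&SO(7,19)\ \frac{85}6\\
E_{8(8)}&8&16&\frac{31}3&SO(8,16)\ \frac{123}{11};\quad SU(8,8)\ \frac{85}8\\
E_8(\C)&8&31&\frac{62}3&SO(8,31)\ \frac{921}{37}
\end{array}
$$
In every row $\beta'>\beta$, so none of these pairs satisfies the hypothesis.
\end{proof}

\begin{Lemma}\label{equal}
Let $X$ and $X'$ be irreducible, with the same $r$, $d$, $N$, $\beta$ and
$\nu$. Then they are homothetic, or both belong to complex groups.
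\end{Lemma}

\begin{proof}
In rank one, the real, complex, quaternionic and octonionic hyperbolic spaces
of dimension $d$ have
$$
\beta=d-1,\qquad\frac{d^2}{d+2}\ \ (d\ge4),\qquad
\frac{(d+2)^2}{d+8}\ \ (d\ge8),\qquad\frac{121}9\ \ (d=16).
$$
For each $d$ these values are strictly decreasing.

Let $r\ge2$. If $N\ne r^2$, then $r$ and $N$ determine the root system, and $d$
determines the space. So let $N=r^2$. The spaces to be compared are those in
(b), the split and complex groups of types $B_r$ and $C_r$, and those of type
$E_6$. For two families $\mathrm P,\mathrm Q$ in (b), let $D_{\mathrm{PQ}}$ be
$\beta_{\mathrm P}-\beta_{\mathrm Q}$ multiplied by the two denominators in
\eqref{betaBC}.

We have
$$
D_{\mathrm{RC}}=rd^2-(r^2+4r-2)d+2r+(8-2r)s .
$$
This increases for $d\ge2r$, and equals $\frac43(r-1)^2(r-2)$ at $d=2r$. So it
is positive, except for the coincidence of $SO(2,4)$ and $SU(2,2)$. Next,
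$$
D_{\mathrm{CH}}=2rd^2-4r(r+2)d-8r-16(r-1)s .
$$
This increases for $d\ge4r$, and equals $\frac83(4r^3-10r^2-r-2)$ at $d=4r$. It
is positive for all admissible $(r,d)\ne(2,8)$. At $(2,8)$ the values of
$\beta$ for R, C, H are $\frac{25}4,\frac{17}3,\frac{29}5$. Thus $\beta$
separates these three families.

The family O can meet only R and C. For $d=4r-2$,
$$
D_{\mathrm{RO}}=4(r-1)(r-2)(6r-5),\qquad
D_{\mathrm{CO}}=\tfrac83(r-1)(4r^2-18r+5),
$$
and for $d=4r+2$,
$$
D_{\mathrm{RO}}=4r(6r^2-4r+3),\qquad
D_{\mathrm{CO}}=\tfrac83(r-1)(4r^2-1).
$$
The only zero corresponds to the coincidence of $SO^*(8)$ and $SO(2,6)$.

For $E_{6(-14)}$ we have $\beta=\frac{73}6$, against
$\frac{113}8,13,\frac{85}7$ for R, C, H. For $E_{7(-25)}$ we have
$\beta=\frac{371}{27}$, against $\frac{875}{57},\frac{251}{18}$ for R, C.

The complex groups have $d=2r+1$, which is odd, so among non-complex spaces
they can meet only R. Their $\beta$ is smaller than that of $SO(r,2r+1)$ by
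$(r-1)^2/(9r-3)$.

There remain the split groups, with $d=r+1$. By \eqref{nu},
$$
\nu\bigl(Sp(2r,\R)\bigr)-\nu\bigl(SO(r,r+1)\bigr)
=\frac{3r(r-1)(r-2)}{4(r+1)(2r-1)^2}.
$$
This vanishes only for $r=2$, where the two spaces coincide. For $r=6$ the two
values are $\frac{87}7$ and $\frac{1491}{121}$, whereas
$\nu(E_{6(6)})=\frac{49}4$.
\end{proof}

\begin{thebibliography}{DGGW}

\bibitem[AMS]{AMS} H.~Abels, G.~A.~Margulis, G.~A.~Soifer, \emph{Semigroups
containing proximal linear maps}, Israel J. Math. 91 (1995), 1--30.

\bibitem[An]{An} J.-Ph.~Anker, \emph{La forme exacte de l'estimation
fondamentale de Harish-Chandra}, C. R. Acad. Sci. Paris S\'er. I Math. 305
(1987), 371--374.

\bibitem[AO]{AO} J.-Ph.~Anker, P.~Ostellari, \emph{The heat kernel on
noncompact symmetric spaces}, in: Lie groups and symmetric spaces, Amer. Math.
Soc. Transl. Ser. 2, vol. 210, 2003, 27--46.

\bibitem[BO]{BO} J.~Berndt, C.~Olmos, \emph{On the index of symmetric spaces},
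J. Reine Angew. Math. 737 (2018), 33--48.

\bibitem[Bi]{Bi} J.-M.~Bismut, \emph{Hypoelliptic Laplacian and orbital
integrals}, Ann. of Math. Studies 177, Princeton University Press, 2011.

\bibitem[DR]{DR} P.~G.~Doyle, J.~P.~Rossetti, \emph{Laplace-isospectral
hyperbolic 2-orbifolds are representation-equivalent}, preprint, 2011.

\bibitem[DGGW]{DGGW} E.~B.~Dryden, C.~S.~Gordon, S.~J.~Greenwald, D.~L.~Webb,
\emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J.
56 (2008), 205--238; erratum, 2017.

\bibitem[DS]{DS} E.~B.~Dryden, A.~Strohmaier, \emph{Huber's theorem for
hyperbolic orbisurfaces}, Canad. Math. Bull. 52 (2009), 66--71.

\bibitem[DKV]{DKV} J.~J.~Duistermaat, J.~A.~C.~Kolk, V.~S.~Varadarajan,
\emph{Spectra of compact locally symmetric manifolds of negative curvature},
Invent. Math. 52 (1979), 27--93.

\bibitem[Fe]{Fe} K.~Fedosova, \emph{On the asymptotics of the analytic torsion
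for compact hyperbolic orbifolds}, arXiv preprint, 2015.

\bibitem[GGK]{GGK} K.~Gittins, C.~Gordon, M.~Khalile, I.~Membrillo Solis,
M.~Sandoval, E.~Stanhope, \emph{Do the Hodge spectra distinguish orbifolds from
manifolds? Part 1}, arXiv:2106.07882.

\bibitem[GR]{GR} C.~S.~Gordon, J.~P.~Rossetti, \emph{Boundary volume and length
spectra of Riemannian manifolds: what the middle degree Hodge spectrum doesn't
reveal}, Ann. Inst. Fourier 53 (2003), 2297--2314; correction, 2021.

\bibitem[He]{He} S.~Helgason, \emph{Differential geometry, Lie groups, and
symmetric spaces}, Academic Press, 1978.

\bibitem[Ko]{Ko} B.~Kostant, \emph{On the existence and irreducibility of
certain series of representations}, Bull. Amer. Math. Soc. 75 (1969), 627--642.

\bibitem[LY]{LY} P.~Li, S.-T.~Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[LM]{LM} B.~Linowitz, J.~S.~Meyer, \emph{On the isospectral
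orbifold--manifold problem for nonpositively curved locally symmetric spaces},
Geom. Dedicata 188 (2017), 165--169.

\bibitem[Liu]{Liu} B.~Liu, \emph{Hypoelliptic Laplacian and twisted trace
formula}, Ann. Inst. Fourier 73 (2023).

\bibitem[PR]{PR} G.~Prasad, A.~S.~Rapinchuk, \emph{Weakly commensurable
arithmetic groups and isospectral locally symmetric spaces}, Publ. Math. IH\'ES
109 (2009), 113--184.

\bibitem[PS]{PS} S.~Pujahari, P.~P.~Satpathy, \emph{Near isospectrality and
spectral rigidity for compact locally symmetric manifolds}, arXiv:2606.09320.

\bibitem[RS]{RS} S.~Richardson, E.~Stanhope, \emph{You can hear the local
orientability of an orbifold}, arXiv:1910.03224.

\bibitem[Su]{Su} C.~J.~Sutton, \emph{Equivariant isospectrality and Sunada's
method}, Arch. Math. 95 (2010), 75--85.

\bibitem[Ye]{Ye} S.-K.~Yeung, \emph{Isospectral problem of locally symmetric
spaces}, Int. Math. Res. Not. (2011), 2810--2824.

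\end{thebibliography}

\end{document}
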